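\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\powf}{\mathcal{P}_\omega}
\newcommand{\To}{\Rightarrow}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Coalgebraic determinization without invertible mates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klin and Rot gave a sufficient condition for a determinization procedure to be correct with respect to a forgetful logic, and showed that a correct procedure exists if the logic for transitions has an invertible mate. Over sets, we remove that hypothesis: every logic with finitary syntax has a correct determinization on the continuation monad, and this can fail for a modality of infinite arity. For determinization on a given branching monad, we prove criteria for correctness and for existence that are necessary and sufficient under a realizability assumption. We deduce that non-deterministic top-down tree automata have a correct determinization on the powerset. Finally, we identify the Noetherian semirings and the semifields over which weighted tree automata determinize in this sense.
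\end{abstract}

\maketitle

\section{Introduction}

Coalgebras come with a canonical notion of behavioural equivalence, which is usually much finer than equivalence of traces or languages. Determinization bridges the gap. A system with state space $X$ is replaced by a coalgebra of another type, on a larger space $TX$, where behavioural equivalence matches the trace equivalence of the original. The powerset construction is the prototype, and general versions of it were developed in~\cite{SBBR,JSS}.

Klin and Rot~\cite{KR} define trace semantics by induction, as the semantics of a \emph{forgetful logic} for a composite functor $TB$, and prove two results about determinization. First, a procedure given by a natural transformation $\kappa\colon TB\To KT$ is correct if $\kappa$ is compatible with an expressive logic for $K$ \cite[Thm.~6.4, Cor.~6.5]{KR}. Second, if the logic for $B$ has an invertible mate, then there is a correct procedure on the monad $GF$ of the underlying adjunction \cite[Thm.~7.1]{KR}. They do not expect correct procedures to exist in general, and point to tree automata as the obstacle.

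In this paper we show that correct procedures exist far more often, and we describe when they do not.
\begin{itemize}
\item In any category, a mate with a natural section is enough (Theorem~\ref{thm:split}). Over sets, a suitable mate can \emph{always} be found. Every logic with finitary syntax, for any behaviour functor, has a correct determinization on $GF$ (Theorem~\ref{thm:finitary}). The restriction to finite arities is sharp (Theorem~\ref{thm:infinitary}).
\item For a prescribed monad $T$ we give criteria for a given $\kappa$ to be correct, and for some correct $\kappa$ to exist. They are exact whenever enough behaviours are realized by states (Theorems~\ref{thm:correct} and~\ref{thm:exist}).
\item The existence criterion holds if the modalities are multilinear and the truth values form an injective cogenerator (Theorem~\ref{thm:cogen}). This covers non-deterministic tree automata, which the criterion of~\cite{KR} cannot reach for any choice of $K$ (Proposition~\ref{prop:noexpr}).
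\item Weighted tree automata over a Noetherian semiring determinize on the free module if and only if the semiring is commutative and its localizations at associated primes are injective cogenerators for finitely generated modules (Theorem~\ref{thm:noeth}). They also determinize over every integral domain, but not over $\mathbb N$ or the tropical semiring.
\end{itemize}

\begin{example}
In a top-down tree automaton, the transitions from a set of states on a binary symbol form a relation $R\subseteq X\times X$. The usual subset construction keeps only the two projections of $R$, and may change the language. Our determinized system records instead a truth value for each pair of predicates on $\powf X$. For the predicates ``meets $A$'' and ``meets $A'$'' this value says whether $R$ meets $A\times A'$. The difficulty is to extend this assignment to all predicates, naturally in $X$, without separating states that accept the same language. The result is not a deterministic top-down automaton, so the classical weakness of those automata is not contradicted.
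\end{example}

Several later works are related to ours. In~\cite{RJL}, the logical, Kleisli and Eilenberg-Moore approaches to traces are unified and compared, with the required laws given as input. In~\cite{FMSBK}, a determinization is constructed from a depth-1 graded monad, and it captures the graded semantics if the degree-zero monad is affine. The resulting coalgebras live in an Eilenberg-Moore category. Ours live in $\Set$, so their homomorphisms need not respect any algebraic structure, and this is the source of most difficulties below. Tree automata are determinized bottom-up, as algebras, in~\cite{HKRSS}, and a top-down coinductive test for their language inclusion appears in~\cite{HVP}.

We also borrow some ideas. Mates with a one-sided inverse were used in~\cite{TKRS} to transport coalgebras along adjunctions, and Theorem~\ref{thm:split} is a short argument of that kind. The section used in Theorem~\ref{thm:finitary} comes from the double strength of a strong monad~\cite{Kock}. Our gluing arguments adapt Trnkov\'a's proof that set functors preserve nonempty finite intersections (see~\cite{AT}). The extension of linear functionals over semirings is studied under the name of exactness in~\cite{WJK,Shitov}. Exactness turns out not to suffice here, since the tropical semifield is exact.

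Our results have two limitations. The impossibility results concern procedures of the form studied in~\cite{JSS,KR}, which arise from some $\kappa\colon TB\To KT$. Also, Theorem~\ref{thm:exist} gives an exact criterion over every semiring, but for a general non-Noetherian semiring the algebraic conditions of Section~\ref{sec:weighted} are only proved to be necessary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logics and determinization}

We follow~\cite{KR}. Let $F$ and $G$ form a contravariant adjunction, with units $\iota\colon\Id\To GF$ and $\epsilon\colon\Id\To FG$. A \emph{logic} for a functor $H$, with \emph{syntax} $L$, is a natural transformation $\delta\colon LF\To FH$. Its \emph{mate} is
\[
\delta^\flat=GL\epsilon\circ G\delta G\circ\iota HG\colon HG\To GL .
\]
We always assume that $L$ has an initial algebra $a\colon L\Phi\to\Phi$. For a coalgebra $f\colon X\to HX$, let $s\colon\Phi\to FX$ be the algebra map into $Ff\circ\delta_X$. The \emph{logical semantics} $s^\flat=Gs\circ\iota_X$ is the unique map $X\to G\Phi$ with
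\begin{equation}\label{eq:twisted}
Ga\circ s^\flat=\delta^\flat_\Phi\circ Hs^\flat\circ f .
\end{equation}
It is preserved by coalgebra homomorphisms, and so it factors through every homomorphism out of $(X,f)$. The logic is \emph{expressive} if $s^\flat$ is always a homomorphism followed by a mono.

Natural transformations $\eta\colon\Id\To T$ and $\lambda\colon TH\To KT$ define a \emph{$T$-determinization}, which sends $(X,f)$ to the $K$-coalgebra $(TX,\lambda_X\circ Tf)$.

\begin{definition}[{\cite[Def.~6.2]{KR}}]
A determinization is \emph{correct} for a logic if, for every $H$-coalgebra $(X,f)$:
\begin{itemize}
\item[(C1)] $s^\flat$ factors through $g\circ\eta_X$ for every homomorphism $g$ out of $(TX,\lambda_X\circ Tf)$;
\item[(C2)] $s^\flat=m\circ g\circ\eta_X$ for some such homomorphism $g$ and some mono $m$.
\end{itemize}
\end{definition}

If $T$ is a monad, $H=TB$ and $\kappa\colon TB\To KT$, then $T^\kappa$ denotes the determinization with $\lambda=\kappa\circ\mu B$. Arbitrary liftings of $T$ to coalgebras are also allowed in~\cite{KR}. For questions of existence they are too permissive, since one could take $K$ constant at $G\Phi$ and use $s^\flat$ as the coalgebra structure.

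\subsection{Forgetful logics over sets}\label{sec:sets}

Unless stated otherwise, both categories are $\Set$ and $F=G=V^-$ for a set $V$ with at least two elements. The syntax $L$ is the polynomial functor of a signature $\Sigma$, whose arities may be infinite, so $\Phi$ is the set of well-founded $\Sigma$-trees.

Fix a monad $(T,\eta,\mu)$ and an Eilenberg-Moore algebra structure on $V$. For a map $p$ from $X$ to an algebra, $p^\sharp$ is its homomorphic extension to $TX$. We call homomorphisms of $T$-algebras \emph{linear maps}. Putting $\alpha_X(p)=p^\sharp$ gives $\alpha\colon F\To FT$, and every $\alpha$ whose mate is a monad action has this form \cite[Sec.~5]{KR}. A logic $\rho\colon LF\To FB$ then yields the \emph{forgetful logic} $\alpha\circledcirc\rho=\alpha B\circ\rho$ for $TB$.

For $t\in TBX$, a symbol $\sigma$ of arity $n$, and $p=(p_i)_{i\in n}\colon X\to V^n$, put
\[
t[\sigma,p]=\bigl(\rho_X(\sigma(p_i)_{i\in n})\bigr)^\sharp(t)\in V .
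\]
By naturality, $(TBg(t))[\sigma,p]=t[\sigma,p\circ g]$. A \emph{valuation} is a map $v\colon X\to G\Psi$, and we write $v_\psi(x)=v(x)(\psi)$. Elements $t,t'\in TBX$ \emph{agree under $v$} if
\[
t[\sigma,(v_{\psi_i})_i]=t'[\sigma,(v_{\psi_i})_i]\qquad\text{for all }\sigma(\psi_i)_i\in L\Psi .
\]
For a coalgebra $f\colon X\to TBX$, write $s^\sharp\colon TX\to G\Phi$ for the extension of $s^\flat$. The determinization $T^\kappa(X,f)$ has structure $\kappa_X\circ f^\sharp$, and
\begin{equation}\label{eq:unfold}
s^\sharp(u)(\sigma(\varphi_i)_i)=f^\sharp(u)[\sigma,(s^\flat_{\varphi_i})_i]\qquad(u\in TX),
\end{equation}
because both sides are linear in $u$ and coincide on the image of $\eta_X$.

We use some standard facts about a set functor $K$. It preserves injections with nonempty domain, and images of coalgebra homomorphisms are coalgebras. If $\ker g\subseteq\ker g'$ and $g'$ has nonempty codomain, then $g'$ factors through $g$, so $\ker Kg\subseteq\ker Kg'$. Every $K$-coalgebra has a \emph{greatest quotient} $g$, onto some $(Y,y)$, whose kernel contains the kernels of all homomorphisms out of it. Here $y$ is injective, since $y\circ g$ is a homomorphism into $(KY,Ky)$.

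\section{Correct determinizations}\label{sec:criteria}

We begin by describing correctness of $T^\kappa$ in terms of single transitions. We then eliminate $K$ and $\kappa$ from that description. Throughout, correctness refers to $\alpha\circledcirc\rho$.

\subsection{A criterion for correctness}

\begin{lemma}\label{lem:transitions}
Suppose that $T^\kappa$ is correct. For every $TB$-coalgebra $(X,f)$ and all $t,t'\in TBX$, we have $Ks^\sharp(\kappa_Xt)=Ks^\sharp(\kappa_Xt')$ if and only if $t$ and $t'$ agree under $s^\flat$.
\end{lemma}
\begin{proof}
Extend $X$ to a coalgebra $X^+$, with inclusion $i$, by adding for each $t\in TBX$ a state $x_t$ with transition $TBi(t)$. Then $x_t$ and $x_{t'}$ have the same semantics iff $t$ and $t'$ agree under $s^\flat$. By~\eqref{eq:unfold}, the semantics of $x_{f^\sharp(u)}$ is $s^\sharp(u)$.

Let $g$, onto $(Y,y)$, be the greatest quotient of the determinization of $X^+$. By (C1) and (C2), $g\circ\eta$ identifies exactly the states with equal semantics. Since $g$ is a homomorphism,
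\[
y(g(\eta x_t))=K(g\circ Ti)(\kappa_Xt),\qquad
y(g(Ti(u)))=K(g\circ Ti)(\kappa_Xf^\sharp(u)).
\]
As $y$ is injective, $g(Ti(u))=g(\eta x_{f^\sharp(u)})$. Hence $g\circ Ti$ and $s^\sharp$ have the same kernel, and so do $K(g\circ Ti)$ and $Ks^\sharp$. Thus $Ks^\sharp$ identifies $\kappa_Xt$ and $\kappa_Xt'$ iff $g(\eta x_t)=g(\eta x_{t'})$, that is, iff $t$ and $t'$ agree under $s^\flat$.
\end{proof}

For the converse directions below, states must exhibit sufficiently many behaviours. The following condition holds for weighted tree automata (Section~\ref{sec:weighted}).

\begin{definition}
A forgetful logic is \emph{rich} if for each arity $n$ of $\Sigma$ there are formulas $(\varphi_i)_{i\in n}$, a $TB$-coalgebra $X$ and a function $e\colon V^n\to X$, such that $s^\flat\circ e$ is linear and $s^\flat(e(w))(\varphi_i)=w_i$ for all $w$ and $i$.
\end{definition}

\begin{theorem}\label{thm:correct}
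Consider the following conditions on $\kappa\colon TB\To KT$.
\begin{itemize}
\item[(A)] For every $TB$-coalgebra $X$, if $t,t'\in TBX$ agree under $s^\flat$, then $Ks^\sharp(\kappa_Xt)=Ks^\sharp(\kappa_Xt')$.
\item[(B)] For every $\sigma$ of arity $n$, every $p\colon X\to V^n$ and all $t,t'\in TBX$, if $Kp^\sharp(\kappa_Xt)=Kp^\sharp(\kappa_Xt')$, then $t[\sigma,p]=t'[\sigma,p]$.
\end{itemize}
If {\rm(A)} and {\rm(B)} hold, then $T^\kappa$ is correct. For rich logics the converse holds too.
\end{theorem}
\begin{proof}
Assume (A) and (B), fix $(X,f)$, and put $c=\kappa_X\circ f^\sharp$.

For (C1), let $g$ be a homomorphism out of $(TX,c)$. We show by induction on $\varphi$ that $u\mapsto s^\sharp(u)(\varphi)$ factors through $g$. Let $\varphi=\sigma(\varphi_i)_i$ and $p=(s^\flat_{\varphi_i})_i$, so that $p^\sharp$ factors through $g$ by the inductive hypothesis. If $g(u)=g(u')$, then $Kg$ identifies $c(u)$ and $c(u')$, and hence so does $Kp^\sharp$. By (B) and~\eqref{eq:unfold}, $s^\sharp(u)(\varphi)=s^\sharp(u')(\varphi)$. Thus $s^\sharp$ factors through $g$, and $s^\flat=s^\sharp\circ\eta_X$.

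For (C2), write $s^\sharp=m\circ g$ with $g$ surjective and $m$ injective. If $g(u)=g(u')$, then $f^\sharp(u)$ and $f^\sharp(u')$ agree under $s^\flat$ by~\eqref{eq:unfold}. By (A), $Ks^\sharp$ identifies $c(u)$ and $c(u')$, and hence so does $Kg$. So the codomain of $g$ has a coalgebra structure that makes $g$ a homomorphism.

Conversely, let $T^\kappa$ be correct. Lemma~\ref{lem:transitions} gives (A). For (B), take $e$ and $(\varphi_i)_i$ as in the definition of richness, and let $s^\flat$ be the semantics on the codomain of $e$. Linearity of $s^\flat\circ e$ gives $s^\sharp\circ T(ep)=s^\flat\circ e\circ p^\sharp$. So the premise of (B) implies that $Ks^\sharp\circ\kappa$ identifies $TB(ep)(t)$ and $TB(ep)(t')$. By Lemma~\ref{lem:transitions}, these agree under $s^\flat$. Evaluating at $\sigma(\varphi_i)_i$ gives $t[\sigma,p]=t'[\sigma,p]$.
\end{proof}

\subsection{A criterion for existence}

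\begin{definition}\label{def:test}
Let $\sigma$ have arity $n$. A \emph{$\sigma$-test} is a triple $(X,t,h)$, where $t\in TBX$ and $h\colon TX\to V^n$ is an arbitrary function. The test is \emph{linear} if $h=p^\sharp$ for some $p$, and its \emph{value} is then $t[\sigma,p]$. Let $\approx$ be the least equivalence relation on $\sigma$-tests such that:
\begin{itemize}
\item[(R1)] $(X,t,h\circ Tg)\approx(X',TBg(t),h)$ for every function $g\colon X\to X'$;
\item[(R2)] $(X,t,h)\approx(X,t',h)$ if, for the semantics $v$ of some $TB$-coalgebra on $X$, the map $h$ factors through $v^\sharp$ and $t,t'$ agree under $v$.
\end{itemize}
The forgetful logic is \emph{coherent} if equivalent linear tests always have equal values.
\end{definition}

A chain that connects two linear tests may pass through non-linear ones. This is why coherence can fail.

\begin{theorem}\label{thm:exist}
If the logic is coherent, then there is a correct $T^\kappa$ with $K=GLF$. If the logic is rich and has a correct $T^\kappa$ for some $K$, then it is coherent.
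\end{theorem}
\begin{proof}
An element $k\in GLFY$ assigns a value $k(\sigma,h)\in V$ to each symbol $\sigma$ and each $h\colon Y\to V^n$. The functor acts by $Kg(k)(\sigma,h)=k(\sigma,h\circ g)$. Given coherence, let $\kappa_X(t)(\sigma,h)$ be the common value of the linear tests equivalent to $(X,t,h)$, or a fixed element of $V$ if there are none. Then $\kappa$ is natural by (R1) and satisfies (A) by (R2). It satisfies (B) because $Kp^\sharp(\kappa_Xt)(\sigma,\id)=t[\sigma,p]$.

Conversely, let the logic be rich and $T^\kappa$ correct. The element $Kh(\kappa_Xt)\in K(V^n)$ is invariant under (R1) by naturality, and under (R2) by (A). By (R1), a linear test $(X,t,p^\sharp)$ is equivalent to $(V^n,TBp(t),\id^\sharp)$, which has the same value. Equivalent tests of this last form have equal values by (B).
\end{proof}

\section{Logics whose mates split}\label{sec:split}

We now turn to determinization on $GF$. The first result holds for an arbitrary contravariant adjunction.

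\begin{theorem}\label{thm:split}
Let $\theta\colon LF\To FK$ be a logic, and let $\xi\colon GL\To KG$ be natural with $\theta^\flat\circ\xi=\id$. For every logic $\delta\colon LF\To FH$, the $GF$-determinization given by $\iota$ and
\[
\lambda=\xi F\circ G\delta\colon GFH\To KGF
\]
is correct. Moreover, each determinized coalgebra has a unique homomorphism $g$ into $(G\Phi,\xi_\Phi\circ Ga)$, and $s^\flat=g\circ\iota_X$.
\end{theorem}
\begin{proof}
Applying $G$ to $s\circ a=Ff\circ\delta_X\circ Ls$, and using naturality of $\xi$, we get
\[
\xi_\Phi\circ Ga\circ Gs=\xi_\Phi\circ GLs\circ G\delta_X\circ GFf=KGs\circ\lambda_X\circ GFf .
\]
So $g=Gs$ is a homomorphism. It satisfies $s^\flat=g\circ\iota_X$, which gives (C2) with $m=\id$.

Any homomorphism $k$ from a $K$-coalgebra $(Y,y)$ into $(G\Phi,\xi_\Phi\circ Ga)$ satisfies
\[
\theta^\flat_\Phi\circ Kk\circ y=\theta^\flat_\Phi\circ\xi_\Phi\circ Ga\circ k=Ga\circ k .
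\]
By~\eqref{eq:twisted}, $k$ is the logical semantics of $\theta$. Hence $g$ is unique, and it factors through every homomorphism out of the determinized coalgebra. This gives (C1).
\end{proof}

If $\rho^\flat$ is invertible, then taking $K=B$, $\theta=\rho$ and $\xi=(\rho^\flat)^{-1}$ recovers the procedure of~\cite[Thm.~7.1]{KR}; in that case the target coalgebra is even final. The gain in Theorem~\ref{thm:split} is that its hypothesis does not mention $H$ or $\delta$. It is a property of the syntax alone, and over sets it is easy to meet.

\begin{theorem}\label{thm:finitary}
Let $F=G=V^-$ on $\Set$, and let $L$ be any finitary functor. Every logic $\delta\colon LF\To FH$, for any functor $H$, has a correct $GF$-determinization. If $L$ is polynomial, one may take $K=GLF$.
\end{theorem}
\begin{proof}
First let $L$ be polynomial. Put $K=GLF$ and $\theta=\epsilon LF$. By the triangle identities, $\theta^\flat=GL\epsilon$. For $r\in GL\Psi$ and $P_1,\dots,P_n\in FG\Psi=V^{V^\Psi}$, define
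\begin{equation}\label{eq:section}
\xi_\Psi(r)(\sigma(P_1,\dots,P_n))=P_1\bigl(\psi_1\mapsto\cdots P_n(\psi_n\mapsto r(\sigma(\psi_1,\dots,\psi_n)))\cdots\bigr).
\end{equation}
This is natural in $\Psi$, because $FGg(P)(q)=P(q\circ g)$. If each $P_i$ is evaluation at $\psi_i$, the right-hand side is $r(\sigma(\psi_1,\dots,\psi_n))$. Hence $GL\epsilon\circ\xi=\id$, and Theorem~\ref{thm:split} applies.

In general there is a componentwise surjective $q\colon L'\To L$ with $L'$ polynomial and finitary~\cite{AT}. Let $e\colon\Phi'\to\Phi$ be the algebra map from the initial $L'$-algebra to $a\circ q_\Phi$. Its image is an $L$-subalgebra of $\Phi$, so $e$ is surjective and $Ge$ is injective. The semantics of $\delta\circ qF$ is $Ge\circ s^\flat$, which has the same kernel as $s^\flat$. So the determinization just constructed for $\delta\circ qF$ satisfies (C1) for $\delta$. Its homomorphism into $G\Phi'$ is $Ge\circ Gs$. The image of this homomorphism embeds in $G\Phi$, which gives (C2).
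\end{proof}

\begin{remark}
Each variable in~\eqref{eq:section} is used exactly once. So the polynomial case carries over to any symmetric monoidal closed category, with $F=G$ the internal hom into an object $V$ and $L$ a coproduct of finite tensor powers.
\end{remark}

Now take $T=GF$ in Section~\ref{sec:sets}, with $p^\sharp(u)=u(p)$. For $\delta=\alpha\circledcirc\rho$, the procedure of Theorem~\ref{thm:finitary} is $T^\kappa$ with $\kappa=\xi F\circ G\rho$. It exists for every $\rho$ when all arities are finite, and no weaker assumption on the arities will do.

\begin{theorem}\label{thm:infinitary}
Let $\Sigma$ contain a constant. Every forgetful logic with syntax $\Sigma$ and $T=GF$ has a correct $T^\kappa$ if and only if all arities in $\Sigma$ are finite.
\end{theorem}
\begin{proof}
It remains to treat a signature with a symbol $\sigma$ of infinite arity. Take $B=GLF$ and $\rho=\epsilon LF$, and suppose that some $T^\kappa$ is correct.

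Let $X=G\Phi$. Since $L\epsilon_\Phi$ is injective, every $r\in GL\Phi$ has the form $b\circ L\epsilon_\Phi$ for some $b\in BX$. For $x\in X$, choose $b_x$ with $b_x\circ L\epsilon_\Phi=x\circ a$, and put $f(x)=\eta(b_x)$. By induction on formulas, $s^\flat=\id$. Therefore $\eta b$ and $\eta b'$ agree under $s^\flat$ iff $b\circ L\epsilon_\Phi=b'\circ L\epsilon_\Phi$. By Lemma~\ref{lem:transitions}, the equation
\[
j(b\circ L\epsilon_\Phi)=Ks^\sharp(\kappa_X(\eta b))
\]
defines an injection $j\colon GL\Phi\to KG\Phi$. For any $g\colon\Phi\to\Phi$ the map $Gg$ is linear, so naturality of $\kappa$, $\eta$ and $\epsilon$ gives $KGg(j(r))=j(r\circ Lg)$.

As $\Phi$ is infinite, we may assume that $\mathbb N\subseteq\Phi$. Let $g_1,g_2,g_3$ fix all points outside $\mathbb N$, and for $m\in\mathbb N$ let
\[
g_1(m)=2\lfloor m/2\rfloor,\qquad g_2(m)=2\lceil m/2\rceil,\qquad g_3(m)=0 .
\]
Let $r\in GL\Phi$ take one value on the terms $\sigma(\varphi_i)_i$ whose arguments form a bounded subset of $\mathbb N$, and a different value everywhere else. Then $r\circ Lg_1=r=r\circ Lg_2$, but $r\circ Lg_3\neq r$.

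A function in the images of both $Gg_1$ and $Gg_2$ is constant on $\mathbb N$, and so it is fixed by $Gg_3$. Let $w\colon G\Phi\to G\Phi$ be the identity on the image of $Gg_1$, and equal to $Gg_3$ elsewhere. Then $w\circ Gg_1=Gg_1$ and $w\circ Gg_2=Gg_3\circ Gg_2$. Since $j(r)$ is fixed by $KGg_1$ and by $KGg_2$, we obtain
\[
j(r)=Kw(j(r))=KGg_3(j(r))=j(r\circ Lg_3).
\]
This contradicts the injectivity of $j$.
\end{proof}

\section{Determinization on the branching monad}\label{sec:cogen}

The space $GFX$ is large, and one would rather determinize on the monad that describes the branching. In this section $T$ and $B$ are finitary and all arities are finite.

Let $\approx_\fin$ be the equivalence on tests with \emph{finite} $X$ generated by (R1) and (R2), where (R2) may now use \emph{any} valuation $v\colon X\to G\Psi$. Call the logic \emph{finitely coherent} if linear tests related by $\approx_\fin$ have equal values.

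\begin{lemma}\label{lem:finite}
If two linear tests are related by $\approx$, then there are two linear tests with the same respective values that are related by $\approx_\fin$. In particular, finitely coherent logics are coherent.
\end{lemma}
\begin{proof}
A \emph{finite restriction} of $(X,t,h)$ is a test $(X_0,t_0,h\circ Ti)$, where $X_0$ is finite, $i\colon X_0\to X$ is a function and $TBi(t_0)=t$. Since $TB$ preserves filtered colimits, finite restrictions exist, and any two of them are related by (R1) to a common one. Restrictions of a linear test are linear and have the same value.

In (R1), a finite restriction of the left-hand test is also one of the right-hand test. In (R2), restrict both tests along a single $i$, and use the valuation $v\circ i$.
\end{proof}

\subsection{Injective cogenerators}

\begin{definition}
The logic $\rho$ is \emph{multilinear} if for every $n$-ary $\sigma$, every $b\in BX$, every $i\le n$ and all $p_j\in V^X$ ($j\neq i$), there is $u\in TX$ such that
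\[
\rho_X(\sigma(p_1,\dots,p_n))(b)=p_i^\sharp(u)\qquad\text{for all }p_i\in V^X .
\]
For an algebra $Z$, let $Z^*$ be the set of linear maps $Z\to V$, called \emph{functionals}. We say that $V$ is an \emph{injective cogenerator for} a class $\A$ of algebras if, for every $Z\in\A$, the set $Z^*$ separates the points of $Z$, and every functional on a subalgebra of $Z$ extends to $Z$.
\end{definition}

Fix $n\ge1$ and a class $\A$, closed under subalgebras and quotients, for which $V$ is an injective cogenerator. A \emph{form} on $Z\in\A$ is a function $r\colon(Z^*)^n\to V$ such that fixing any $n-1$ arguments leaves a function $p\mapsto p(z)$, for some $z\in Z$. Such an element $z$ is unique, and we call it a \emph{contraction} of $r$.

A linear map $g\colon Z\to Z'$ sends $r$ to the form $g_*r(p_1,\dots,p_n)=r(p_1g,\dots,p_ng)$. Every contraction of $g_*r$ is the image under $g$ of a contraction of $r$.

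\begin{lemma}\label{lem:forms}
Let $Z\in\A$.
\begin{enumerate}
\item If $W\subseteq Z^*$ separates points, then forms that coincide on $W^n$ are equal.
\item If a subalgebra $i\colon A\hookrightarrow Z$ contains all contractions of $r$, then there is a unique form $r|_A$ on $A$ with $i_*(r|_A)=r$. Its contractions are those of $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that two forms coincide on $(Z^*)^{k-1}\times W^{n-k+1}$. Fix all arguments except the $k$-th, within these ranges. The two resulting contractions are not separated by $W$, so they are equal. Hence the forms coincide on $(Z^*)^k\times W^{n-k}$, and we conclude by induction.

(2) The value of $r$ depends on each single argument only through its restriction to $A$. Changing one argument at a time, we see that $r$ factors through the restriction map $(Z^*)^n\to(A^*)^n$. That map is surjective, and the claims follow.
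\end{proof}

A \emph{configuration} is a triple $(Z,r,h)$, where $r$ is a form on $Z\in\A$ and $h\colon Z\to V^n$ is a function. If $h$ is linear, the configuration has \emph{value} $r(h_1,\dots,h_n)$. Let $\sim$ be the equivalence generated by $(Z,r,h\circ g)\sim(Z',g_*r,h)$ for linear maps $g\colon Z\to Z'$. The next lemma is the core of the argument.

\begin{lemma}\label{lem:confluence}
Linear configurations related by $\sim$ have equal values.
\end{lemma}
\begin{proof}
Write $(Z,r,h)\rhd(Z',r',h')$ if there are a subalgebra $A\subseteq Z$ containing all contractions of $r$, and a linear surjection $e\colon A\to Z'$, such that $r'=e_*(r|_A)$ and $h|_A=h'\circ e$. If $h$ is linear, then so is $h'$, and the two values are equal.

We claim that $\rhd$ has the diamond property. Suppose that $(Z,r,h)\rhd(Z_k,r_k,h_k)$ via $A_k$ and $e_k$, for $k=1,2$. The subalgebra $A=A_1\cap A_2$ contains all contractions of $r$. Consider the equivalence relation on $A$ generated by the kernels of $e_1|_A$ and $e_2|_A$. It is a congruence, because $T$ is finitary, and $h$ is constant on its classes. Let $e\colon A\to Z_3$ be the quotient map, put $r_3=e_*(r|_A)$, and let $h_3$ be induced by $h$.

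The form $r_k$ is the image of $r|_A$ under $e_k|_A$, so its contractions lie in $e_k(A)$. By the uniqueness in Lemma~\ref{lem:forms}(2), $r_k|_{e_k(A)}$ is the image of $r|_A$ under the surjection $A\to e_k(A)$. The map $e$ factors through this surjection, and the induced map $e_k(A)\to Z_3$ witnesses $(Z_k,r_k,h_k)\rhd(Z_3,r_3,h_3)$. This proves the claim.

The two sides of a generating pair of $\sim$ reduce to the same configuration on the image of $g$. By the diamond property, configurations related by $\sim$ therefore have a common reduct, reached in finitely many steps. Reduction preserves linearity and values.
\end{proof}

\begin{theorem}\label{thm:cogen}
Let $\A$ be closed under subalgebras and quotients, and contain $TX$ for all finite $X$. If $V$ is an injective cogenerator for $\A$ and $\rho$ is multilinear, then $\alpha\circledcirc\rho$ is finitely coherent. Hence it has a correct determinization $T^\kappa$.
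\end{theorem}
\begin{proof}
For a constant $\sigma$, all tests are linear and both rules preserve values. So let $\sigma$ have arity $n\ge1$. For $X$ finite and $t\in TBX$, put
\[
r_t(p_1^\sharp,\dots,p_n^\sharp)=t[\sigma,(p_1,\dots,p_n)].
\]
This is a form on $TX$. Indeed, fix all arguments except the $i$-th. Multilinearity gives a function $w\colon BX\to TX$ with $\rho_X(\sigma(p_1,\dots,p_n))=p_i^\sharp\circ w$ for all $p_i$, and $w^\sharp(t)$ is the required contraction.

Send the test $(X,t,h)$ to the configuration $(TX,r_t,h)$. This preserves linearity and values. An instance of (R1) becomes a generating pair of $\sim$, for the map $Tg$. For (R2), let $e\colon TX\to Z$ be the surjection onto the image of $v^\sharp$ in $V^\Psi$. The coordinate projections separate the points of $Z$, and the forms $e_*r_t$ and $e_*r_{t'}$ coincide on them. By Lemma~\ref{lem:forms}(1), these forms are equal. Since $h$ factors through $e$, we get $(TX,r_t,h)\sim(TX,r_{t'},h)$.

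Lemma~\ref{lem:confluence} now gives finite coherence. The last claim follows from Lemma~\ref{lem:finite} and Theorem~\ref{thm:exist}.
\end{proof}

\begin{example}[Non-deterministic tree automata]\label{ex:nta}
Let $T=\powf$, let $V=2$ with disjunction, and let $B=L$. The predicate $\rho_X(\sigma(p_1,\dots,p_n))$ holds exactly on the terms $\sigma(x_1,\dots,x_n)$ such that all $p_i(x_i)$ hold. The logical semantics is then the accepted tree language \cite[Ex.~4.6]{KR}. The logic is multilinear, with $u=\{x_i\}$ or $u=\emptyset$.

Let $\A$ be the class of finite semilattices with zero. Their functionals are the predicates $x\not\le z$. These separate points and extend from subalgebras. So top-down tree automata have a correct determinization with state space $\powf X$.
\end{example}

\begin{example}[Alternating tree automata]
Keep $V$, $B$ and $\rho$ as above, and let $T$ be the monad of free bounded distributive lattices. Functionals on finite distributive lattices are prime filters, which separate points and extend from bounded sublattices. So alternating tree automata determinize on the free distributive lattice over their states.
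\end{example}

\subsection{A limitation of expressive logics}

The criterion of~\cite[Cor.~6.5]{KR} asks for an expressive logic $\theta\colon LF\To FK$ such that
\begin{equation}\label{eq:KR}
\theta^\flat\circ K\alpha^\flat\circ\kappa G=\alpha^\flat L\circ T\rho^\flat .
\end{equation}
By~\cite[Thm.~6.4]{KR}, this equation implies that $s^\flat$ is the semantics of $\theta$ on the determinization, precomposed with $\eta$. We show that Example~\ref{ex:nta} cannot be obtained in this way.

\begin{proposition}\label{prop:noexpr}
In Example~\ref{ex:nta}, let $\Sigma$ be finite, with a constant and a symbol of arity at least two. There are no $K$, $\kappa$ and expressive $\theta$ that satisfy~\eqref{eq:KR}.
\end{proposition}
\begin{proof}
Suppose otherwise, and let $A$ be a set of $n\ge1$ trees. The right-hand side of~\eqref{eq:KR} is surjective at $A$, and hence so is $\theta^\flat_A$. Therefore $|K(2^n)|\ge2^{n^2}$.

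For an upper bound, let $Y\subseteq G\Phi$ consist of the languages contained in $A$. Determinize an automaton that has a state for each of them, and apply expressivity. This gives a $K$-coalgebra on a set $C$, with $Y\subseteq C\subseteq G\Phi$, whose semantics is the inclusion. For each $k\in KY$, add to $C$ a new state with transition $k$.

If $\theta^\flat_\Phi(k)=\theta^\flat_\Phi(k')$, then the corresponding states have the same semantics, so some homomorphism identifies them. That homomorphism is injective on $C$, and hence $k=k'$. Thus $\theta^\flat_\Phi$ is injective on $KY$. Let $q\colon\Phi\to A+1$ collapse the complement of $A$. Then $Y$ lies in the image of $Gq$, so by naturality $\theta^\flat_\Phi(KY)$ lies in the image of $GLq$. Hence $|K(2^n)|\le2^{|L(n+1)|}$, and the exponent is polynomial in $n$.

No set functor satisfies both bounds. Define the \emph{rank} of $k\in K(m)$, for $m\geq 1$, as the least $j\ge1$ such that $k$ comes from $K(j)$ along a map $j\to m$. If a rank $j\ge2$ occurs, then it occurs for some $k\in K(j)$. Injections $j\to m$ with different images $I,I'$ send this $k$ to different elements. Otherwise, a retraction of $m$ onto $I$ that is not surjective on $I'$ would show that $k$ has smaller rank. So $|K(m)|\ge\binom mj$.

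Choosing $2j\le2^n<4j$ gives $2^j\le|K(2^n)|\le2^{|L(n+1)|}$ with $n<2+\log_2j$. Hence all ranks are bounded by some $J$. But then $|K(2^n)|\le|K(J)|\cdot2^{nJ}$ with $K(J)$ finite, which contradicts the lower bound.
\end{proof}

\section{Weighted tree automata}\label{sec:weighted}

Let $S$ be a semiring with $0\ne1$, and let $\M$ be the monad of finite linear combinations over $S$. Its algebras are the left $S$-semimodules, which we simply call modules. Put $T=\M$, $V=S$ and $B=L$. We assume that $\Sigma$ has finite arities, and that it contains a constant and a symbol of arity at least two. The logic of \cite[Ex.~4.6]{KR} is given by
\[
t[\sigma,p]=\sum_{x_1,\dots,x_n}t(\sigma(x_1,\dots,x_n))\cdot p_1(x_1)\cdots p_n(x_n),
\]
and its semantics is the usual weighted tree language. We say that automata over $S$ \emph{determinize} if some $\M^\kappa$ is correct for this logic.

The logic is rich. Take a state $q_\varphi$ for each tree, where $q_{\sigma(\varphi_1,\dots,\varphi_n)}$ has the single transition $\sigma(q_{\varphi_1},\dots,q_{\varphi_n})$ of weight $1$. Given distinct trees $\varphi_1,\dots,\varphi_m$ and $w\in S^m$, add a state $e(w)$ with transition $\sum_iw_if(q_{\varphi_i})$. Its semantics is $w_i$ at $\varphi_i$, and $0$ at all other trees.

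By Theorem~\ref{thm:exist}, automata over $S$ therefore determinize if and only if the logic is coherent. We now translate this into algebra.

\subsection{Necessary conditions}

We identify linear maps between finite free modules with matrices, and write $u\tp$ for the transpose of $u$.

\begin{lemma}\label{lem:pairing}
Suppose that the logic is coherent. Then $S$ is commutative. Moreover, to arbitrary functions $P,Q\colon S^m\to S$ one can assign a class of tests $\langle P,Q\rangle$, so that:
\begin{enumerate}
\item $\langle Pu,Q\rangle=\langle P,Qu\tp\rangle$ for $u\colon S^l\to S^m$ linear, $P\colon S^m\to S$ and $Q\colon S^l\to S$;
\item if $P,Q,P',Q'\colon S\to S$ are linear and $\langle P,Q\rangle=\langle P',Q'\rangle$, then $P(1)Q(1)=P'(1)Q'(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\sigma$ of arity at least two. Take a finite family $(x_i,y_i)_i$ in $S^m\times S^l$, and functions $P\colon S^m\to S$ and $Q\colon S^l\to S$. On $Z=S^m\times S^l\times S$, put
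\begin{align*}
t&=\textstyle\sum_i\sigma\bigl((x_i,0,0),(0,y_i,0),(0,0,1),\dots,(0,0,1)\bigr),\\
h(x,y,c)&=(P(x),Q(y),c,\dots,c).
\end{align*}
Let $[(x_i,y_i)_i;P,Q]$ be the $\approx$-class of $(Z,t,h\circ\id^\sharp)$. If $P$ and $Q$ are linear, then this test is linear, with value $\sum_iP(x_i)Q(y_i)$. For linear $u$ and $u'$, rule (R1) gives
\[
[(ux_i,u'y_i)_i;P,Q]=[(x_i,y_i)_i;Pu,Qu'].
\]

The class depends on the family only through the matrix $\sum_ix_iy_i\tp$. To see this, use the map $e$ above to send the finite free module $Z$ into an automaton. Let $\mathit{res}\colon G\Phi\to Z$ be evaluation at the chosen trees, so that $h\circ\id^\sharp=h\circ\mathit{res}\circ s^\sharp\circ\M e$. By (R1), we may replace $t$ by $\M Le(t)$ and $h\circ\id^\sharp$ by $h\circ\mathit{res}\circ s^\sharp$. The values of $\M Le(t)$ under $s^\flat$ are the entries of the matrix, in fixed positions, and zero elsewhere. So (R2) applies to any two families with the same matrix.

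In particular, the one-element families $(1,c)$ and $(c,1)$ give the same class. For $P(x)=xd$ and $Q=\id$ their values are $dc$ and $cd$, so $S$ is commutative.

Finally, put $\langle P,Q\rangle=[(e_i,e_i)_i;P,Q]$, where $(e_i)_i$ is the standard basis. The two sides of (1) are given by the families $(ue_i,e_i)_i$ and $(e_j,u\tp e_j)_j$, and both have matrix $u$. Item (2) follows from coherence.
\end{proof}

Call $I\subseteq S$ \emph{faithful} if $a=b$ whenever $ca=cb$ for all $c\in I$. A module is \emph{finitely presented} if it is a coequalizer of two maps between finite free modules. The next result says that $S$ must be an injective cogenerator up to faithful sets of scalars.

\begin{theorem}\label{thm:necessary}
If automata over $S$ determinize, then $S$ is commutative, and every finitely presented module $Z$ satisfies the following.
\begin{itemize}
\item[(Sep)] If no functional separates $z,z'\in Z$, then $\{c\mid cz=cz'\}$ is faithful.
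\item[(Ext)] If $\varphi$ is a functional on a finitely generated submodule $Z_0\subseteq Z$, then $\{c\mid c\varphi\text{ extends to }Z\}$ is faithful.
\end{itemize}
\end{theorem}
\begin{proof}
The logic is coherent, so Lemma~\ref{lem:pairing} applies. Present $Z\times S$ as the coequalizer $\pi\colon S^m\to Z\times S$ of $u_1,u_2\colon S^l\to S^m$. Its functionals correspond to the vectors in
\[
D=\{w\in S^m\mid u_1\tp w=u_2\tp w\}.
\]
We first show that
\begin{equation}\label{eq:glue}
\langle P,Q\rangle=\langle P,Q'\rangle\quad\text{if $P$ factors through $\pi$ and }Q|_D=Q'|_D .
\end{equation}
Let $\bar u_k=[\id,u_k]\colon S^{m+l}\to S^m$, so that $P\bar u_1=P\bar u_2$. The transposes $\bar u_k\tp(w)=(w,u_k\tp w)$ are injective, and $\bar u_1\tp(w)=\bar u_2\tp(w')$ iff $w=w'\in D$. So there is a function $R$ with $R\bar u_1\tp=Q$ and $R\bar u_2\tp=Q'$. Then
\[
\langle P,Q\rangle=\langle P\bar u_1,R\rangle=\langle P\bar u_2,R\rangle=\langle P,Q'\rangle .
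\]

For (Sep), suppose that $ca=cb$ whenever $cz=cz'$. Then there is a function $p\colon Z\times S\to S$ with $p(cz,c)=ca$ and $p(cz',c)=cb$ for all $c$. Choose $y,y'\in S^m$ with $\pi y=(z,1)$ and $\pi y'=(z',1)$, and view them as linear maps $S\to S^m$. The maps $y\tp$ and ${y'}\tp$ coincide on $D$, so
\[
\langle p\pi y,\id\rangle=\langle p\pi,y\tp\rangle=\langle p\pi,{y'}\tp\rangle=\langle p\pi y',\id\rangle .
\]
Here $p\pi y$ and $p\pi y'$ are multiplication by $a$ and by $b$. Hence $a=b$.

For (Ext), let $I$ be the set in question, and suppose that $ca=cb$ for all $c\in I$. Define $\hat\varphi(z,c)=\varphi(z)+c$ on $Z_0\times S$, and extend it to an arbitrary function $p$ on $Z\times S$. Choose a linear $g\colon S^k\to S^m$ such that $\pi g$ has image $Z_0\times S$ and sends the last basis vector to $(0,1)$. Then $p\pi g=y\tp$ for a vector $y\in S^k$ whose last coordinate is $1$.

We have $c\in I$ iff $c\hat\varphi$ extends linearly to $Z\times S$, that is, iff $cy\in g\tp(D)$. Define $Q,Q'\colon S^k\to S$ by $Q(cy)=ca$ and $Q'(cy)=cb$, and by $0$ on all other vectors. These functions coincide on $g\tp(D)$. By Lemma~\ref{lem:pairing}(1) and~\eqref{eq:glue},
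\[
\langle\id,Qy\rangle=\langle p\pi g,Q\rangle=\langle p\pi,Qg\tp\rangle=\langle p\pi,Q'g\tp\rangle=\langle p\pi g,Q'\rangle=\langle\id,Q'y\rangle .
\]
Again $a=b$.
\end{proof}

\subsection{Noetherian semirings}

Call $S$ \emph{Noetherian} if every submodule of every $S^m$ is finitely generated. Finite semirings and left Noetherian rings are examples. Congruences on $S^m$ are submodules of $S^{2m}$, so over such a semiring all finitely generated modules are finitely presented.

Let $S$ be commutative, and let $U\subseteq S\setminus\{0\}$ be closed under finite products. The localization $U^{-1}Z$ of a module consists of fractions $z/d$ with $d\in U$, where $z/d=z'/d'$ iff $d''d'z=d''dz'$ for some $d''\in U$.

\begin{lemma}\label{lem:localize}
Suppose that $S$ is Noetherian, or that all elements of $U$ are cancellable. If the logic over $S'=U^{-1}S$ is finitely coherent, then the values of any two $\approx$-equivalent linear tests over $S$ become equal in $S'$.
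\end{lemma}
\begin{proof}
We first localize an arbitrary function $h\colon Z\to S^n$ on a module. Call $z\in Z$ \emph{regular for $h$} if $h(dz)=dh(z)$ for all $d\in U$. Multiples of regular elements by elements of $U$ are regular. Define $h'\colon U^{-1}Z\to(S')^n$ by $h'(z/d)=h(z)/d$ when $z$ is regular, and by $0$ on fractions that have no regular numerator. This is well defined, since for regular $z,z'$ the equation $d''d'z=d''dz'$ implies $d''d'h(z)=d''dh(z')$. If $h$ is linear, then $h'$ is its usual localization.

For linear $g$ we have
\begin{equation}\label{eq:loc}
(h\circ g)'=h'\circ U^{-1}g .
\end{equation}
Indeed, $z$ is regular for $h\circ g$ iff $g(z)$ is regular for $h$. Moreover, if $g(z)/d$ has a regular numerator, then $g(d'z)$ is regular for some $d'\in U$. So both sides are given by the same clause of the definition, and they agree.

By Lemma~\ref{lem:finite}, we may work with $\approx_\fin$. Send a test $(X,t,h)$ to the test $(X,t,h')$ over $S'$, where the coefficients of $t$ are mapped to $S'$. Linear tests go to linear tests, and their values to the corresponding elements of $S'$. Rule (R1) is preserved by~\eqref{eq:loc}.

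Consider an instance of (R2), with $v\colon X\to S^\Psi$. If $S$ is Noetherian, then finitely many of the $v_\psi$ generate the same submodule of $S^X$ as all of them. Discarding the others does not change $\ker v^\sharp$, so we may take $\Psi$ finite. Under either hypothesis, the map $U^{-1}(S^\Psi)\to(S')^\Psi$ is then injective. By~\eqref{eq:loc}, $h'$ factors through the linear extension of $v$ over $S'$, and $t,t'$ still agree under $v$. So (R2) is preserved too, and finite coherence over $S'$ applies.
\end{proof}

For $a\neq b$, put $J_{a,b}=\{c\mid ca=cb\}$. An ideal $\pp$ of this form is an \emph{associated prime} if its complement is closed under products. We write $S_\pp$ and $Z_\pp$ for localizations at that complement. For rings, these are the usual notions.

\begin{theorem}\label{thm:noeth}
For a Noetherian semiring $S$, the following are equivalent.
\begin{enumerate}
\item Weighted tree automata over $S$ determinize.
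\item $S$ is commutative, and all finitely presented modules satisfy {\rm(Sep)} and {\rm(Ext)}.
\item $S$ is commutative, and for every associated prime $\pp$, the semiring $S_\pp$ is an injective cogenerator for the finitely generated $S_\pp$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is Theorem~\ref{thm:necessary}.

For the other implications, let $S$ be commutative. Every finitely generated $S_\pp$-module has the form $Z_\pp$, with $Z$ finitely generated over $S$. Its submodules are the $(Z_0)_\pp$ for submodules $Z_0\subseteq Z$. In particular, finitely generated $S_\pp$-modules are closed under submodules and quotients.

(2)$\Rightarrow$(3). Let $U=S\setminus\pp$. Since $\pp=J_{a,b}$ with $a\ne b$, every faithful set meets $U$.

As $Z_0$ is finitely presented, clearing denominators shows that every functional on $(Z_0)_\pp$ is $\varphi/d$, for some $\varphi\in Z_0^*$ and $d\in U$. By (Ext), there is $c\in U$ such that $c\varphi$ extends to some $\psi\in Z^*$. Then $\psi/(cd)$ extends $\varphi/d$ to $Z_\pp$.

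For separation it suffices to consider fractions $z/1$ and $z'/1$. Suppose that no functional on $Z_\pp$ separates them. The module $Z^*$ embeds in a finite free module, so it is finitely generated. Hence there is a single $d\in U$ with $\psi(dz)=\psi(dz')$ for all $\psi\in Z^*$. By (Sep), $cdz=cdz'$ for some $c\in U$, and so $z/1=z'/1$.

(3)$\Rightarrow$(1). Suppose that two equivalent linear tests have values $a\neq b$. Among the ideals $J_{ca,cb}$ with $ca\ne cb$, choose a maximal one, $\pp=J_{a',b'}$. It is an associated prime. Indeed, if $xy\in\pp$ and $y\notin\pp$, then $J_{ya',yb'}$ contains both $\pp$ and $x$, so $x\in\pp$ by maximality. Since $J_{a,b}\subseteq\pp$, the elements $a$ and $b$ remain distinct in $S_\pp$.

Over a commutative semiring the logic is multilinear: for the term $\sigma(x_1,\dots,x_n)$, take $u=\bigl(\prod_{j\ne i}p_j(x_j)\bigr)x_i$, and for terms with other symbols take $u=0$. By Theorem~\ref{thm:cogen}, the logic over $S_\pp$ is finitely coherent. This contradicts Lemma~\ref{lem:localize}. So the logic over $S$ is coherent, and Theorem~\ref{thm:exist} gives (1).
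\end{proof}

\begin{example}[Rings]
A self-injective Noetherian ring is quasi-Frobenius, and is therefore a cogenerator for its modules~\cite[\S15]{Lam}. Together with Baer's criterion, this turns Theorem~\ref{thm:noeth} into the following statement. Automata over a Noetherian ring determinize iff the ring is commutative and its localizations at associated primes are self-injective.

For finite rings, the condition is that the ring be commutative and quasi-Frobenius. It holds for $\mathbb Z/m$. It fails for $\mathbb F_2[x,y]/(x,y)^2$, where the functional $x\mapsto y$ on the ideal $(x)$ violates (Ext).

Automata over every integral domain determinize, whether or not the domain is Noetherian. To see this, apply Theorem~\ref{thm:cogen} to the field of fractions, and then Lemma~\ref{lem:localize} and Theorem~\ref{thm:exist}.
\end{example}

\begin{example}[Positive semirings]\label{ex:positive}
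Let $S$ be commutative, with nonzero elements closed under sums and products. Suppose that for some $d\ne0$, the equation $da=a$ has only the solution $a=0$. Let $Z$ be the module with one generator $z$ and the relation $dz=z$. Every functional on $Z$ vanishes.

On the other hand, the Boolean semiring is an $S$-module on which nonzero scalars act as the identity, and $Z$ maps onto it. So $cz=0$ only for $c=0$, and (Sep) fails. Hence automata over $\mathbb N$, $\mathbb Q_{\ge0}$, $\mathbb R_{\ge0}$ and the tropical semiring do not determinize.
\end{example}

\begin{example}[Semifields]
If a commutative semifield is not a field, then its nonzero elements are closed under sums and products. Any $d\notin\{0,1\}$ then satisfies the assumption of Example~\ref{ex:positive}. So weighted tree automata over a semifield determinize exactly when it is a field or the Boolean semiring.
\end{example}

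\end{document}
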